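# SMOOTH PASTING FOR THE FINITE HORIZON AMERICAN PUT UNDER A GENERAL LÉVY PROCESS

Claude

*Autonomous unpublished manuscript*

Alili and Kyprianou [*Ann. Appl. Probab.* **15** (2005) 2062–2080] proved that the perpetual American put pastes smoothly exactly when 0 is regular for $(-\infty,0)$, and conjectured the same criterion for finite horizons. Sufficiency and some cases of necessity are due to Lamberton and Mikou [*J. Appl. Probab.* **49** (2012) 137–149]. We disprove the conjecture and find the correct statement. Smooth pasting holds at every finite horizon if and only if either 0 is regular for $(-\infty,0)$, or the process has bounded variation, zero drift and jumps of both signs. In all other cases it fails at every sufficiently long horizon. For positive drift we give an explicit test at short horizons, and we show that smooth pasting can appear and disappear arbitrarily many times as the horizon grows.

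**1. Introduction.** Throughout, $X$ is a real Lévy process started from 0, with Lévy measure $\Pi$ and its usual augmented filtration. Fix $K>0$ and $r\ge0$, and put $k=\log K$ and $g(x)=(K-e^x)^+$. The American put with horizon $t\in[0,\infty]$ has value

$$v(t,x)=\sup_{\tau\le t}\mathbb E[e^{-r\tau}g(x+X_\tau)],\tag{1}$$

where $\tau$ runs over stopping times and nothing is paid on $\{\tau=\infty\}$. As in [1], our standing assumption is that either $r>0$, or $r=0$ and $X$ drifts to $+\infty$. No moment or martingale condition is imposed.

Write $u(t,x)=v(t,x)-(K-e^x)$. The zero set of $u(t,\cdot)$ is a half-line $(-\infty,b(t)]$. The jump of the space derivative of $v$ at the exercise boundary is

$$\kappa(t)=\partial_x^+u(t,b(t))\ge0,$$

and *smooth pasting at horizon $t$* means $\kappa(t)=0$.

Let $\mathbf e_r$ be an independent exponential time of rate $r$, with $\mathbf e_0=\infty$, and let $\underline X$ be the running infimum of $X$. Mordecki [10] showed that $b(\infty)=x^*:=\log(K\,\mathbb E[\exp\underline X_{\mathbf e_r}])$, and that first passage below $x^*$ is optimal. The main theorem of Alili and Kyprianou [1, Theorem 6] states that

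$$\kappa(\infty)=K\,\mathbb P(\underline X_{\mathbf e_r}=0),\tag{2}$$

which vanishes if and only if 0 is regular for $(-\infty,0)$. Lin and Yao [9] treat more general perpetual rewards.

Section 7 of [1] conjectures that the same criterion governs finite horizons. The closest work we know is that of Lamberton and Mikou [7], in the risk-neutral setting. They show that regularity implies smooth pasting, by an argument they attribute to Peskir. For bounded variation processes with drift $\gamma$, they show that smooth pasting fails at all horizons if $\gamma\ge\int(1-e^y)^+\Pi(dy)$, and at some horizon if $\gamma>0$.

We extend (2) to every horizon and use the extension to classify all Lévy processes. The conjecture fails because the boundary can rise faster than the process drifts away from it.

Sections 2 and 3 develop the two tools, an identity for $\kappa(t)$ and an inequality involving the drift. The main results are stated in Section 4, compared with the literature in Section 5 and proved in Section 6.

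**2. An identity for the derivative at the boundary.** We begin with standard properties of (1). The function $v$ is continuous on $[0,\infty]\times\mathbb R$ and takes values in $[0,K]$. It is nondecreasing in $t$, nonincreasing in $x$ and convex in $e^x$, and

$$|v(t,x+y)-v(t,x)|\le K(1\wedge|y|).$$

Since $u$ is convex in $e^x$ and $0\le u\le e^x$, it is nondecreasing in $x$, and

$$u(t,b(t)+\eta)\ge\kappa(t)(e^\eta-1),\qquad\eta\ge0.\tag{3}$$

The function $b$ is nonincreasing, with $x^*\le b(t)\le b(0)=k$. It is left-continuous on $(0,\infty]$ because $\{u=0\}$ is closed.

For $t<\infty$, the process $Z_s=e^{-rs}v(t-s,x+X_s)$, $0\le s\le t$, is a supermartingale. It is a martingale up to the first time that $v(t-s,x+X_s)=g(x+X_s)$; see [11, Section 2]. Define

$$\tau_{t,x}=\inf\{s\in[0,t]:x+X_s<b(t-s)\},\qquad \tau_t=\tau_{t,b(t)},$$

with $\inf\emptyset=\infty$. By right-continuity, $x+X_\tau\le b(t-\tau)$ on $\{\tau\le t\}$ for $\tau=\tau_{t,x}$.

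The next lemma uses the familiar device of exchanging the optimal times of two starting points, as in [4, 5, 11]. Using strict passage gives the right derivative at every point, including the boundary.

LEMMA 1. *Let $0<t<\infty$, $x\in\mathbb R$ and $\tau=\tau_{t,x}$. Then $Z$ stopped at $\tau\wedge t$ is a martingale, and*

$$v(t,x)=\mathbb E[e^{-r\tau}(K-e^{x+X_\tau});\tau\le t],\tag{4}$$

$$\partial_x^+v(t,x)=v(t,x)-K\,\mathbb E[e^{-r\tau};\tau\le t].\tag{5}$$

PROOF. For $x'>x$ let $\sigma=\inf\{s\in[0,t]:x'+X_s\le b(t-s)\}$. If the process started at $x'$ enters $\{v=g\}$ before $\sigma$, it does so at a point where $v=0$. The corresponding nonnegative supermartingale then stays at zero. Hence

$$v(t,x')=\mathbb E[e^{-r\sigma}(K-e^{x'+X_\sigma});\sigma\le t].$$

As $x'\downarrow x$ we have $\sigma\downarrow\tau$, and on $\{\tau\le t\}$ we eventually have $\sigma\le t$. Bounded convergence gives (4). On $\{\tau=\infty\}$ we have $x+X_t\ge k$, so $Z_t=0$. Thus (4) says that $\mathbb EZ_{\tau\wedge t}=Z_0$, which gives the martingale property.

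Using $\tau\wedge t$ from $x'$ and $\sigma\wedge t$ from $x$, we obtain

$$-\mathbb E[e^{-r\tau+x+X_\tau};\tau\le t]\le\frac{v(t,x')-v(t,x)}{e^{x'-x}-1}\le-\mathbb E[e^{-r\sigma+x+X_\sigma};\sigma\le t].$$

Both integrands are bounded by $K$. Let $x'\downarrow x$ and use (4) to get (5). □

Taking $x=b(t)$ gives the finite horizon form of (2).

COROLLARY 2. *For $0<t<\infty$,*

$$\begin{aligned}\kappa(t)&=K\big(1-\mathbb E[e^{-r\tau_t};\tau_t\le t]\big)\\&=K\,\mathbb P\big(X_s\ge b(t-s)-b(t)\text{ for all }s\le t\wedge\mathbf e_r\big).\end{aligned}\tag{6}$$

*In particular, $\kappa(t)=0$ if $\tau_t=0$ almost surely. The converse holds when $r>0$.*

**3. Processes of bounded variation.** If 0 is irregular for $(-\infty,0)$, then $X$ has bounded variation and nonnegative drift [1, Proposition 7]. In this section we therefore assume that

$$X_s=\gamma s+\sum_{w\le s}\Delta X_w,\qquad\gamma\ge0,\qquad\Lambda:=\gamma+\int(1\wedge|y|)\,\Pi(dy)<\infty.$$

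Recall that $X_s/s\to\gamma$ almost surely as $s\downarrow0$ [13, Theorem 43.20]. In particular, $\gamma>0$ implies irregularity.

3.1. *The generator.* For a bounded Lipschitz function $f$ with a right derivative everywhere, set

$$\mathcal Jf(x)=\int(f(x+y)-f(x))\,\Pi(dy),\qquad\mathcal Af=\gamma f'_++\mathcal Jf-rf.$$

For every bounded stopping time $\rho$,

$$\mathbb E[e^{-r\rho}f(x+X_\rho)]=f(x)+\mathbb E\int_0^\rho e^{-rs}\mathcal Af(x+X_s)\,ds.\tag{7}$$

For $f\in C^1$ this is Dynkin's formula. In general, apply it to $f_n(x)=n\int_0^{1/n}f(x+z)\,dz$, for which $\mathcal Af_n\to\mathcal Af$ boundedly and pointwise.

LEMMA 3. *Suppose that $F$ is measurable, $|F|\le M$, and $F\ge c>0$ on $(-\delta,\delta)$, where $0<\delta\le1$. There is $h>0$, depending only on $M,c,\delta,r$ and an upper bound for $\Lambda$, such that every stopping time $\rho\le h$ satisfies*

$$\mathbb E\int_0^\rho e^{-rs}F(X_s)\,ds\ge\frac c2\,\mathbb E\rho.$$

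PROOF. The subordinator $V_s=\gamma s+\sum_{w\le s}(1\wedge|\Delta X_w|)$ satisfies $\mathbb EV_\rho=\Lambda\mathbb E\rho$. On $\{V_\rho<\delta\}$ we have $|X_s|<\delta$ for all $s\le\rho$. The left side is therefore at least

$$ce^{-rh}\mathbb E\rho-(c+M)h\,\mathbb P(V_\rho\ge\delta)\ge\big(ce^{-rh}-(c+M)h\Lambda/\delta\big)\mathbb E\rho.\qquad\square$$

3.2. *An inequality at the boundary.* With the operators acting in $x$, define

$$H=\mathcal Av,\qquad G=\mathcal Jv-rv-\gamma(K-v).$$

By dominated convergence, $G$ is bounded and continuous on $[0,\infty]\times\mathbb R$. We have $|H|\le C:=K(\Lambda+r)$. The function $H(t,\cdot)$ is right-continuous with left limits, and it is continuous if $\gamma=0$. Consequently $H(t,x+X_s)\to H(t,x)$ almost surely as $s\downarrow0$. From the definitions,

$$H(t,x)=G(t,x)\ \text{ for }x<b(t),\qquad H(t,b(t))=G(t,b(t))+\gamma\kappa(t).\tag{8}$$

Comparing the generator on the two sides of the boundary is an idea used in [7]. The additional term $\theta(t)$ below is what allows us to prove smooth pasting in irregular cases.

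PROPOSITION 4. *Let $0<t<\infty$. Then $G(t,x)\le0$ for $x\le b(t)$, and*

$$\gamma\kappa(t)\ge|G(t,b(t))|+\theta(t),\qquad\theta(t):=e^{-rt}\,\mathbb E[H(0,b(t)+X_t)^+;\tau_t\ge t].\tag{9}$$

*Moreover, $\gamma\kappa(\infty)=-G(\infty,x^*)$.*

PROOF. Let $s\ge0$, $h>0$ and $\rho=\tau_{s+h,x}\wedge h$. On $\{\rho<h\}$ we have $x+X_\rho\le b(s+h-\rho)\le b(s)$. Lemma 1 therefore gives $v(s+h,x)=\mathbb E[e^{-r\rho}v(s,x+X_\rho)]$. By (7) and the supermartingale property,

$$\begin{aligned}v(s+h,x)-v(s,x)&=\mathbb E\int_0^\rho e^{-rw}H(s,x+X_w)\,dw\\&\ge\mathbb E\int_0^he^{-rw}H(s,x+X_w)\,dw.\end{aligned}\tag{10}$$

It follows that

$$0\le v(s+h,x)-v(s,x)\le Ch,\qquad\liminf_{h\downarrow0}\frac{v(s+h,x)-v(s,x)}h\ge H(s,x)^+.\tag{11}$$

If $x<b(t)$ and $s<t$, the difference quotient vanishes for small $h$, so $G(s,x)=H(s,x)\le0$. The first assertion follows by continuity.

Now let $x>b(t)$ and take $s=t$ in (10). Almost surely $\rho=h$ for all small $h$, so $\partial_t^+v(t,x)=H(t,x)$. Stop both the supermartingale for horizon $t+h$ and the martingale for horizon $t$ at $\tau_{t,x}\wedge t$. Since $v$ is nondecreasing in time and $\tau_{t,x}\ge\tau_t$, we get

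$$v(t+h,x)-v(t,x)\ge e^{-rt}\,\mathbb E[v(h,x+X_t)-g(x+X_t);\tau_t\ge t].$$

Divide by $h$. Fatou's lemma and (11) give

$$H(t,x)\ge e^{-rt}\,\mathbb E[H(0,x+X_t)^+;\tau_t\ge t].$$

Letting $x\downarrow b(t)$ and using (8) proves (9).

Finally, $e^{-rs}v(\infty,x+X_s)$ is a martingale up to first passage below $x^*$. Hence (7) gives $H(\infty,x)=0$ for $x>x^*$. Let $x\downarrow x^*$ and use (8). □

3.3. *The exercise boundary.* Put $m=\int(1-e^y)^+\Pi(dy)$ and

$$q(x)=G(0,x)=\int(g(x+y)-g(x))\,\Pi(dy)-rg(x)-\gamma(K\wedge e^x).\tag{12}$$

Continuity of $b$ and its limit at zero are known in the risk-neutral setting [6, 8]. We include proofs because we need uniformity in the drift and assume no moments.

LEMMA 5. *Suppose that $r>0$.*

(i) *The function $b$ is uniformly continuous on $(0,\infty)$. For fixed $\Pi,r,K$, one modulus of continuity serves for all $\gamma\in[0,1]$.*

(ii) *If $\gamma<m$, then $q$ has a unique zero $\xi$ in $(-\infty,k)$. It is negative on $(-\infty,\xi)$ and positive on $(\xi,k]$, and $b(t)\uparrow\xi$ as $t\downarrow0$.*

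(iii) *Let $\beta(t)=\limsup_{s\downarrow0}(b(t-s)-b(t))/s$. Then $\kappa(t)=0$ if $\beta(t)>\gamma$, and $\kappa(t)>0$ if $\beta(t)<\gamma$.*

PROOF. For $s\ge0$ and $x\le b(s)$,

$$e^{-x}(G(s,x)+rK)=r-\gamma+\int\big(1-e^{-x}(K-v(s,x+y))\big)\Pi(dy).\tag{13}$$

This is nondecreasing in $x$, because $K-v(s,x)$ is a nonnegative concave function of $e^x$.

(i) Let $0<s<t$ and $h=t-s$, and suppose that $\eta=b(s)-b(t)>0$. From (13) and $G(s,b(s))\le0$ we obtain $G(s,b(t))\le-rK(1-e^{-\eta})$. By (11),

$$|G(t,x)-G(s,x)|\le\omega(h):=\int\min\{Ch,2K(1\wedge|y|)\}\,\Pi(dy)+(r+\gamma)Ch.$$

By (3) and (11), $\kappa(t)(e^\eta-1)\le u(t,b(s))\le Ch$. Combining these estimates with (9) gives

$$rK(1-e^{-\eta})\le\omega(h)+\frac{\gamma Ch}{e^\eta-1}.$$

Since $\omega(h)\to0$ as $h\downarrow0$, uniformly for bounded $\gamma$, this proves (i).

(ii) By (13), $e^{-x}q(x)$ is strictly increasing on $(-\infty,k]$. Also $q(-\infty)=-rK$ and $q(k)=K(m-\gamma)>0$. This gives $\xi$ and the stated signs.

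Since $H(0,\cdot)=q>0$ on $(\xi,k)$, (11) shows that $b(t)\le\xi$ for $t>0$. Then (3) gives $\kappa(t)(e^{k-\xi}-1)\le u(t,k)\le Ct$. By (9), $G(t,b(t))\to0$ as $t\downarrow0$. Hence $q(b(0+))=0$, that is, $b(0+)=\xi$.

(iii) This follows from Corollary 2 and $X_s/s\to\gamma$. □

**4. American put with finite horizon.** We return to a general Lévy process. Call $\Pi$ *two-sided* if it charges both $(0,\infty)$ and $(-\infty,0)$. The main result is the following.

THEOREM 6. *Smooth pasting holds at every horizon $t\in(0,\infty)$ if and only if at least one of the following conditions holds:*

(a) *0 is regular for $(-\infty,0)$;*

(b) *$X$ has bounded variation, zero drift and a two-sided Lévy measure.*

*If neither holds, smooth pasting fails at every sufficiently long horizon. More precisely:*

(c) *if 0 is irregular for $(-\infty,0)$ and $\Pi$ is not two-sided, then $\kappa(t)>0$ for every $t>0$;*

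(d) *if $X$ has bounded variation and positive drift, then $\lim_{t\to\infty}\kappa(t)=K\,\mathbb P(\underline X_{\mathbf e_r}=0)>0$.*

Thus the answer can depend on the finite horizon only for bounded variation processes with positive drift and two-sided jumps. The next two theorems concern this class, in which 0 is always irregular for $(-\infty,0)$.

THEOREM 7. *Let $r>0$, and let $X$ have bounded variation, drift $\gamma>0$ and a two-sided Lévy measure.*

(i) *If $\gamma\ge m$, then $\kappa(t)>0$ for all $t>0$.*

(ii) *If $\gamma<m$, let $\xi$ be the zero of the function (12) in $(-\infty,k)$, and set*

$$\Gamma=\int_{(0,\infty)}q(\xi+y)\,\Pi(dy)-\gamma rK.$$

*Then $\Gamma$ is finite. If $\Gamma>0$, smooth pasting holds at all sufficiently short horizons. If $\Gamma<0$, it fails at all sufficiently short horizons, and $\liminf_{t\downarrow0}\kappa(t)/t\ge|\Gamma|/(2\gamma)$.*

(iii) *Fix $\Pi,r,K$ and $0<t_1<t_2<\infty$. For all sufficiently small $\gamma>0$, smooth pasting holds at every $t\in[t_1,t_2]$.*

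THEOREM 8. *Let $r>0$ and $M\in\mathbb N$. There exist a compound Poisson process with an added positive drift and horizons $s_1<\dots<s_{2M}$ such that $\kappa(s_i)=0$ for odd $i$ and $\kappa(s_i)>0$ for even $i$.*

REMARK 9. Fix $r>0$ and the jump measure $\Pi$ of a bounded variation process. By Theorems 6 and 7(iii), the criterion conjectured in [1] is correct for all drifts and horizons if and only if $\Pi$ is not two-sided.

**5. Comparison with earlier work.**

5.1. *Known cases.* The sufficiency of (a) in Theorem 6, and Theorem 7(i), are results of [7], reproved here without moment assumptions. Theorem 6(d) strengthens failure at some horizon to failure at all long horizons, and identifies the limit. To our knowledge, the sufficiency of (b), the resulting classification, Theorem 7(ii)–(iii) and Theorem 8 are new.

De Angelis and Peskir [4] derive differentiability from probabilistic regularity of the stopping boundary in great generality. The difficulty here is to decide from the characteristics of $X$ whether the unknown moving boundary is regular.

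Two related phenomena are known. Bayraktar, Dayanik and Karatzas [2] found a Poisson disorder problem in which smooth fit holds on the entrance part of the boundary and fails on the exit part. Lemma 5(iii) has the same geometry. Ros-Oton and Torres-Latorre [12] proved that, for symmetric stable-like operators of order less than one, solutions of the parabolic obstacle problem are smoother than stationary ones. In one dimension their processes satisfy (a).

5.2. *Counterexamples to the conjecture.* Every compound Poisson process with jumps of both signs satisfies (b) but not (a). It therefore has smooth pasting at all finite horizons, although $\kappa(\infty)>0$. By Bertoin's integral test ([3], restated in [1, Proposition 7]), the same is true of a driftless tempered stable process whose negative and positive jumps have indices $0<\alpha_-<\alpha_+<1$.

For an example with positive drift $\gamma$, take $K=r=1$ and

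$$\Pi=3\delta_{\log2}+(4+2\gamma)\delta_{-\log2}.$$

Then $e^{-rs+X_s}$ is a martingale, $m=2+\gamma$, and $q(x)=3(2e^x-1)^+-1$ for $x\le0$. Hence $e^\xi=2/3$, $q(\xi+\log2)=(4-\gamma)/3$ and $\Gamma=4-2\gamma$. For $0<\gamma<2$, this risk-neutral model without dividends pastes smoothly at all short horizons and at no sufficiently long one.

**6. Proofs of Theorems 6, 7 and 8.** We first bound $\theta(t)$ below by a multiple of $\kappa(t)$, uniformly for small drift. Together with (9), this forces $\kappa(t)$ to vanish.

LEMMA 10. *In the setting of Section 3, fix $K$, $r$, a two-sided $\Pi$ and a point $a>0$ in its support. Fix also $\ell\in\mathbb R$ and $0<t_1\le t_2<\infty$. For every sufficiently small $\varepsilon\in(0,t_1/3)$ there is $\gamma_0>0$ such that $\kappa(t)=0$ whenever*

$$0\le\gamma\le\gamma_0,\qquad t\in[t_1,t_2],\qquad b(t)\ge\ell,\qquad b(t-2\varepsilon)-b(t)\le a/4.$$

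PROOF. We take $\gamma\le1$. None of the constants below depends on $\gamma$ or $t$. Write $\tau=\tau_t$ and $\rho=\tau\wedge\varepsilon$. By (6),

$$\kappa(t)\le K\big(\mathbb P(\tau>\varepsilon)+\mathbb P(\mathbf e_r<\rho)\big)\le K(\varepsilon^{-1}+r)\,\mathbb E\rho.\tag{14}$$

*Leaving the boundary.* Choose a $C^1$ function $\varphi$ with values in $[0,1]$, support in $(a/2,2a)$ and $\varphi(a)=1$. Near 0 we have $\mathcal A\varphi=\mathcal J\varphi$, which is continuous, independent of $\gamma$ and positive at 0. Also $\mathcal A\varphi$ is bounded uniformly in $\gamma\le1$.

On $\{\tau\le\varepsilon\}$ we have $X_\tau\le b(t-\tau)-b(t)\le a/4$. Thus $\varphi(X_\rho)$ vanishes outside the event

$$B=\{\tau>\varepsilon,\ a/2<X_\varepsilon<2a\}.$$

By (7) and Lemma 3, there is $c_1>0$ such that, for all sufficiently small $\varepsilon$,

$$\mathbb P(B)\ge\mathbb E[e^{-r\rho}\varphi(X_\rho)]\ge c_1\mathbb E\rho.\tag{15}$$

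Fix such an $\varepsilon$.

*A target interval.* Let $-a'<0$ belong to the support of $\Pi$. The continuous function $\mathcal Jg-rg$ is positive on $[k,k+a')$. Hence there are $\eta\in(0,a/4]$ and $c_2>0$ such that it is at least $2c_2$ on

$$I=[k-3\eta,\ k+a'-\eta].$$

Assume from now on that $\gamma K\le c_2$ and $\gamma t_2\le\eta/3$. Then $H(0,\cdot)\ge c_2$ on $I$. By (11), it follows that $b(s)<k-3\eta$ for every $s>0$.

*Reaching the target.* On $B$, the position $z=b(t)+X_\varepsilon$ lies in $[\ell,k+2a]$. Fix an integer $n\ge1$ with $\ell+na\ge k$. Let $n'=n'(z)\ge0$ be the integer for which

$$z+na-n'a'\in[k-2\eta,\ k+a'-2\eta).$$

There is a constant $N$ with $n+n'\le N$ for all such $z$. Choose $\delta\in(0,a\wedge a')$ with $t_2\int_{|y|\le\delta}|y|\,\Pi(dy)\le\eta/6$.

Consider the following requirements on the jumps of $X$ during $(\varepsilon,\varepsilon+t_2]$:

- There are exactly $n+n'$ jumps of modulus greater than $\delta$.
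- Of these, $n$ occur in $(\varepsilon,2\varepsilon]$ and have sizes within $\eta/(3N)$ of $a$.
- The other $n'$ occur in $(2\varepsilon,3\varepsilon]$ and have sizes within $\eta/(3N)$ of $-a'$.
- The moduli of all remaining jumps sum to at most $\eta/3$.

The last requirement has probability at least $1/2$ and is independent of the others. The first three together have positive probability for each of the finitely many values of $n'$. So on $B$, conditionally on the past at time $\varepsilon$, all four hold with probability at least some constant $p>0$.

When they hold, $b(t)+X$ stays on $[\varepsilon,t]$ within $\eta$ of the step path that starts at $z$, makes $n$ steps $a$ and then makes $n'$ steps $-a'$. On $[\varepsilon,2\varepsilon]$ it is therefore at least $z-\eta\ge b(t)+a/4\ge b(t-2\varepsilon)$. On $[2\varepsilon,t]$ it is at least $k-3\eta$, and at time $t$ it lies in $I$. In particular $\tau\ge t$, and so

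$$\theta(t)\ge e^{-rt_2}c_2\,p\,\mathbb P(B).$$

With (14) and (15), this gives $\theta(t)\ge c_3\kappa(t)$ for a constant $c_3>0$. By (9), $c_3\kappa(t)\le\gamma\kappa(t)$. Hence $\kappa(t)=0$ if also $\gamma<c_3$. □

PROOF OF THEOREM 6. Irregularity implies bounded variation and $\gamma\ge0$, so the four cases (a)–(d) are exhaustive.

*Case* (a). Almost surely, $X_s<0\le b(t-s)-b(t)$ for arbitrarily small $s$. Thus $\tau_t=0$, and Corollary 2 gives $\kappa(t)=0$.

*Case* (b). Apply Lemma 10 with $\gamma=0$, $t_1=t_2=t$ and $\ell=x^*$. Its last hypothesis holds for small $\varepsilon$ by left-continuity of $b$.

*Case* (c). If there are no negative jumps, $X$ is a subordinator. Then $v=g$ and $\kappa(t)=K$.

Suppose instead that there are no positive jumps. Then

$$G(s,x)=(r+m-\gamma)e^x-rK,\qquad x\le b(s).$$

Assume that $\kappa(t)=0$. By (9), $G(t,b(t))=0$. If $r=0$, this gives $\gamma=m\le\int|y|\,\Pi(dy)$. Then $\mathbb EX_1\le0$, contrary to the standing assumption.

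If $r>0$, then $r+m-\gamma>0$, and the inequality $G(s,b(s))\le0$ forces $b(s)=b(t)$ for all $s\in(0,t]$. Irregularity now gives $\tau_t>0$ almost surely, contradicting Corollary 2.

*Case* (d). Since $b(t)\to x^*$, Proposition 4 and the continuity of $G$ give

$$\liminf_{t\to\infty}\kappa(t)\ge-G(\infty,x^*)/\gamma=\kappa(\infty).$$

By (3), $\limsup_{t\to\infty}\kappa(t)\le u(\infty,x^*+\eta)/(e^\eta-1)$ for every $\eta>0$. Letting $\eta\downarrow0$ shows that $\kappa(t)\to\kappa(\infty)$. This limit is positive by (2) and irregularity. □

PROOF OF THEOREM 7. *Part* (i). Negative jumps imply $v(t,k)>0$, so $x=b(t)<k$. Since $v(t,\cdot)$ is nonincreasing, the positive jumps contribute nonpositively to $\mathcal Jv(t,x)$. Hence

$$G(t,x)\le(m-\gamma)e^x-r(K-e^x)<0,$$

and (9) gives $\kappa(t)>0$.

*Part* (iii). Let $\ell$ be the value of $x^*$ for zero drift. Since $x^*$ is nondecreasing in the drift, $b\ge\ell$ for all $\gamma\ge0$. By Lemma 5(i), a sufficiently small $\varepsilon$ satisfies $b(t-2\varepsilon)-b(t)\le a/4$ for all $t\in[t_1,t_2]$ and $\gamma\in[0,1]$. Now apply Lemma 10.

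*Part* (ii): *an expansion along the drift.* Let $\phi=q\mathbf 1_{[\xi,\infty)}$. This function is bounded, uniformly continuous and nonnegative on $(-\infty,k]$. Define

$$U(t,z)=e^{\gamma t}u(t,z-\gamma t),\qquad\widetilde G(t,z)=e^{\gamma t}G(t,z-\gamma t),\qquad D(t,z)=U(t,z)-U(0,z).$$

For $x>b(t)$, apply the equality in (10) at the point $x-\gamma h$. For fixed $w\in(0,1)$, almost surely $X_{hw}-\gamma h<0$ for all small $h$. Bounded convergence therefore gives

$$v(t+h,x-\gamma h)-v(t,x-\gamma h)=hH(t,x-)+o(h).$$

Also $v(t,x-\gamma h)-v(t,x)=-\gamma h\,\partial_x^-v(t,x)+o(h)$. The space derivatives cancel in the sum, which equals $h(\mathcal Jv-rv)(t,x)+o(h)$. Thus $\partial_t^+U=\widetilde G$ on $\{U>0\}$.

By (11), $U(\cdot,z)$ is locally Lipschitz. Its derivative vanishes almost everywhere on its zero set, so

$$D(t,z)=\int_0^t\widetilde G(s,z)\mathbf 1_{\{z-\gamma s>b(s)\}}\,ds.\tag{16}$$

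Since $b(0+)=\xi$ and $q(\xi)=0$, it follows that $D(t,z')/t\to\phi(z)$ as $t\downarrow0$ and $z'\to z$, for every $z$. It also follows that $|D(t,\cdot)|\le C_1t$ for $t\le1$.

On $(-\infty,k]$, $D(t,\cdot)=U(t,\cdot)$ is a nondecreasing convex function of $e^z$ with values in $[0,C_1t]$. Its Lipschitz constant on $(-\infty,(\xi+k)/2]$ is therefore $O(t)$. Hence, for $z$ near $\xi$, $t\le 1$ and all $y$,

$$|D(t,z+y)-D(t,z)|\le C_2t(1\wedge|y|).$$

In particular $|\phi(\xi+y)|\le C_2(1\wedge|y|)$, so $\Gamma$ is finite.

Writing $G=\mathcal J(v-K)-(r-\gamma)(v-K)-rK$, we find

$$\widetilde G(t,z)-q(z)=\mathcal JD(t,z)-(r-\gamma)D(t,z)-rK(e^{\gamma t}-1).$$

Divide by $t$ and use dominated convergence. This yields

$$\widetilde G(t,z)=q(z)+\Gamma t+o(t)\qquad\text{as }(t,z)\to(0+,\xi).\tag{17}$$

*The case $\Gamma<0$.* Take $z=b(t)+\gamma t$, which tends to $\xi$ as $t\downarrow0$. For small $t$ we have $U(t,z)=U(0,z)=0$. By Proposition 4, $\widetilde G\le0$ wherever the indicator in (16) vanishes. Thus

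$$0\ge\int_0^t\widetilde G(s,z)\,ds=tq(z)+\tfrac12\Gamma t^2+o(t^2).$$

Substituting this bound on $q(z)$ into (17) gives $e^{\gamma t}G(t,b(t))\le\frac12\Gamma t+o(t)$. The lower bound on $\kappa(t)/t$ now follows from (9).

*The case $\Gamma>0$.* Write $x=b(t)$, $\tau=\tau_t$ and $\rho=\tau\wedge t$. We have

$$H(0,\cdot)^+=\phi+\gamma K\mathbf 1_{[k,\infty)},\qquad\{\tau\ge t,\ x+X_t\ge k\}=\{\tau=\infty\}.$$

On $\{\tau<t\}$ we have $x+X_\tau\le\xi$, so $\phi(x+X_\tau)=0$. Using also (6), we obtain

$$\theta(t)=\mathbb E[e^{-r\rho}\phi(x+X_\rho)]+\gamma Ke^{-rt}\mathbb P(\tau=\infty),$$

$$\kappa(t)=K\,\mathbb E[1-e^{-r\rho}]+Ke^{-rt}\mathbb P(\tau=\infty).$$

The inequality $\theta(t)\le\gamma\kappa(t)$ therefore becomes

$$\mathbb E[e^{-r\rho}\phi(x+X_\rho)]\le\gamma rK\,\mathbb E\int_0^\rho e^{-rs}\,ds.\tag{18}$$

We next replace $\phi$ by a smooth minorant. For $0<2\delta<k-\xi$, take a smooth $\chi$ with values in $[0,1]$ that equals 0 on $(-\infty,\xi+\delta]$ and 1 on $[\xi+2\delta,\infty)$. Take a Lipschitz $C^1$ function $\psi$ with $\phi-\delta'\le\psi\le\phi$. Then $\varphi=\chi\psi$ satisfies $\varphi\le\phi$ and vanishes on $(-\infty,\xi+\delta]$. Since $\Gamma>0$, choosing first $\delta$ and then $\delta'$ small ensures that

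$$\mathcal A\varphi(\xi)=\int\varphi(\xi+y)\,\Pi(dy)>\gamma rK.$$

The function $F=\mathcal A\varphi-\gamma rK$ is bounded and continuous, so $F\ge c>0$ near $\xi$. Since $b(t)\to\xi$, Lemma 3 applies to $F(b(t)+\cdot)$ with the same constants for all small $t$. By (18), (7) and $\varphi(x)=0$, for all sufficiently small $t$,

$$0\ge\mathbb E\int_0^\rho e^{-rs}F(x+X_s)\,ds\ge\frac c2\,\mathbb E\rho.$$

Thus $\tau_t=0$ almost surely, and $\kappa(t)=0$. □

PROOF OF THEOREM 8. We perturb the process $-N$, where $N$ is a Poisson process of rate one. Let $v_0$ be its value function. Put $m=1-e^{-1}$, $\xi_0=\log(rK/(r+m))$ and $f_n(t)=v_0(t,k+n)$. Each $f_n$ is bounded and nondecreasing, and

$$f_n(T)\le K\,\mathbb P(N_T\ge n)\le\frac{KT^n}{n!},\qquad f_n(2n)\ge Kme^{-2rn}\,\mathbb P(N_{2n}>n).$$

Hence $nf_n(T)/f_n(2n)\to0$ as $n\to\infty$, for each fixed $T$.

*Choice of the upward jumps.* We construct times $1=t_0<\dots<t_{2M}$ and a sum $f=\sum_{j=1}^Mp_jf_{n_j}$, with $p_j>0$, such that

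$$\begin{aligned}f(t_i)-f(t_{i-1})&>rK(t_i-t_{i-1})+K&&\text{for odd }i,\\ f(t_i)-f(t_{i-1})&<rK(t_i-t_{i-1})-K&&\text{for even }i.\end{aligned}\tag{19}$$

Suppose that $j-1$ terms and the times up to $T=t_{2j-2}$ have been chosen. Add the term $pf_n$ with $p=K(2rn+2)/f_n(2n)$, and set $t_{2j-1}=2n$. Since $pf_n(T)\to0$, for large $n$ the earlier strict inequalities persist and the one for $i=2j-1$ holds. The new sum is bounded, so the inequality for $i=2j$ holds once $t_{2j}$ is large enough. This completes the construction.

Let $\mu=\sum_jp_j\delta_{k+n_j-\xi_0}$, so that $f(t)=\int v_0(t,\xi_0+y)\,\mu(dy)$. Let $X$ have drift $\gamma>0$ and Lévy measure $\delta_{-1}+\gamma\mu$. Coupling $X$ with $-N$ gives

$$|v(t,x)-v_0(t,x)|\le K\gamma t(1+\mu(\mathbb R)).$$

*Speed of the boundary.* Since $\kappa\le K$, Proposition 4 gives $-\gamma K\le G(t,b(t))\le0$. Explicitly,

$$-\gamma K\le(r+m-\gamma)e^{b(t)}-rK+\gamma\int\big(v(t,b(t)+y)-g(b(t))\big)\mu(dy)\le0.$$

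It follows first that $b(t)=\xi_0+O(\gamma)$ as $\gamma\downarrow0$. Dividing by $\gamma$, we then obtain, at each of the times $t_i$,

$$-K+o(1)\le\frac{rK}\gamma\,(b(t_i)-\xi_0)+f(t_i)-e^{\xi_0}-g(\xi_0)\mu(\mathbb R)\le o(1).$$

Therefore

$$\Big|\frac{rK}\gamma\,\big(b(t_{i-1})-b(t_i)\big)-\big(f(t_i)-f(t_{i-1})\big)\Big|\le K+o(1).$$

By (19), for small $\gamma$ the difference $b(t_{i-1})-b(t_i)$ is greater than $\gamma(t_i-t_{i-1})$ for odd $i$, and less than it for even $i$.

For odd $i$, continuity of $b$ and the mean value inequality for Dini derivatives give $s_i\in(t_{i-1},t_i)$ with $\beta(s_i)>\gamma$. For even $i$, monotonicity gives $\int_{t_{i-1}}^{t_i}|b'(s)|\,ds\le b(t_{i-1})-b(t_i)$, so some $s_i\in(t_{i-1},t_i)$ has $\beta(s_i)<\gamma$. Lemma 5(iii) completes the proof. □

**7. Conclusions and open questions.** For $r>0$, Corollary 2 confirms, for this problem, the general principle proposed in [1] when it is applied to the time–space process. Smooth pasting is equivalent to immediate passage strictly below the moving boundary. Theorems 6 and 7 show that this is a weaker requirement than regularity of 0 for $(-\infty,0)$.

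Two questions remain for two-sided jumps and $0<\gamma<m$. First, Theorem 7(ii) does not decide the borderline case $\Gamma=0$. Second, at intermediate horizons the exact criterion (6) still involves $b$, and Theorem 8 rules out a general description by a single critical horizon. It would be interesting to know whether there is only one transition in standard families such as the variance gamma model.
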